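\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Mixed asymptotics of multiplicative cascades:\\
arbitrary generators and exact limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the partition function of $2^{j\chi}$ independent multiplicative
cascades observed at resolution $2^{-j}$. Bacry, Gloter, Hoffmann and Muzy found
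its scaling exponents for positive generators with moments of all real orders,
when $\chi$ lies below a threshold. We find them for every non-degenerate
generator, every $\chi>0$ and every real order. Above the threshold the earlier
formula fails, and linearization sets in with a jump of the derivative. The
box-counting formalism and the wavelet version extend in the same way. Under a
local moment condition, we obtain the exact size of the partition function at and
beyond the critical orders. For non-lattice generators we obtain its limit law
there, and a Fr\'echet law for the largest mass predicted by Muzy, Bacry and
Kozhemyak. Finally, for a class containing the log-normal and log-Gamma cascades,
we determine the fluctuations at every order, transition points included.
\end{abstract}

\section{Introduction}

Mandelbrot's multiplicative cascades \cite{Man74,KP76}, or $\mathcal M$-cascades,
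are a standard model of intermittency in turbulence and finance. Their law is
determined by a random weight $W$, the generator. In practice one tries to
recover the function
\[
\tau(p)=p-1-\log_2\E[W^p]
\]
from a partition function, the sum of the $p$th powers of the observed masses.
With a single cascade this succeeds only on an interval of orders $p$. Outside
it, the empirical exponent is linear in $p$ \cite{Mol96,OW00}; see \cite{AB14}
for general weights.

A real record usually covers many integral scales. To account for this, Bacry,
Gloter, Hoffmann and Muzy \cite{BGHM} considered $N_T=\lfloor2^{j\chi}\rfloor$
independent cascades, each cut into $2^j$ intervals. Let $\cS(j,p)$ be the
resulting partition function. Their main theorem \cite[Theorem 2]{BGHM} says that
$-j^{-1}\log_2\cS(j,p)$ tends to $\tau(p)-\chi$ between the two roots
$p_\chi^\pm$ of $\tau(p)-p\tau'(p)=\chi$, and follows the tangent lines outside.
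It assumes that $W>0$, that $\E[W^p]<\infty$ for all real $p$, and that
\begin{equation}\label{old}
p_\chi^+=\infty\quad\text{or}\quad\tau(p_\chi^+)>0 .
\end{equation}
For every log-normal cascade, \eqref{old} fails when $\chi$ is large. The
framework was later extended to continuous cascades and to ratio estimators
\cite{Duv,LS14}; the restriction on $\chi$ is explicitly kept in \cite{LS14}.

We remove all three assumptions. Let $J$ be the open interval of orders defined in
Section~\ref{S:def}, on which the masses have finite moments. Theorem~\ref{T1}
states that for every non-degenerate generator, every $\chi>0$ and every $p\ne0$,
\begin{equation}\label{var}
\frac{\log_2\cS(j,p)}{-j}\longrightarrow
\tau_\chi(p)=\sup\Big\{\frac pq\,(\tau(q)-\chi):\ q\in J,\ 0<q/p\le1\Big\}
\quad\text{a.s.}
\end{equation}

We then go below the exponential scale. Theorem~\ref{T2} gives the exact
normalization and the limit law of $\cS(j,p)$ at and beyond a critical order, and
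those of the extreme masses. The growth rate of the largest mass and the index of
its Fr\'echet limit, including the saturation of that index for large $\chi$,
were predicted by Muzy, Bacry and Kozhemyak \cite[Section IV]{MBK06} from a
non-rigorous travelling front analysis. Theorems~\ref{T1} and~\ref{T2} prove this
prediction for $\chi>0$. Theorem~\ref{T4} gives the fluctuations at all remaining
orders. Unlike \eqref{var}, these finer results require some regularity of $W$.

For sums of independent products, the succession of Gaussian and stable limits,
and the factor $1/2$ at the critical order, are known from \cite{BKL02,BBM05}.
Here the terms are correlated within each cascade and carry a heavy-tailed
factor, and both features affect the answer. Sharp upper deviations of branching
random walks \cite{BM,Luo} give the law of the largest product of weights, which
does not include that factor. Stable limits for a single cascade or a single
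chaos measure are proved in \cite{BRV12,BKNSW,Wong}. Our proofs do not rely on
these results.

Section~\ref{S:def} fixes the notation for one cascade. Section~\ref{S:mixed}
states and proves the main results. Section~\ref{S:wav} deals with wavelet
coefficients and Section~\ref{S:ex} with examples. Two auxiliary lemmas are
proved in the appendices.

\section{$\mathcal M$-cascades: definitions and properties}\label{S:def}

\subsection{Construction}
We take the integral scale equal to $1$. The only standing assumption is
\begin{equation}\label{hyp}
W\ge0,\qquad \E[W]=1,\qquad \E[W\log_2W]<1 ,
\end{equation}
where the last condition is necessary and sufficient for non-degeneracy
\cite{KP76}. We use the convention $0^q=0$ for \emph{every} real $q$, so that
moments and partition functions ignore zero terms.

Attach to each non-empty binary word $u$ an independent copy $A_u$ of $A=W/2$.
Let $Q_u$ be the product of the $A_v$ over the non-empty prefixes $v$ of $u$, and
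let $I_u$ be the dyadic interval coded by $u$. The cascade measure $\mu$ satisfies
\[
\mu_u:=\mu(I_u)=Q_uZ_u .
\]
The variables $Z_u$, $|u|=j$, are independent copies of $Z=\mu([0,1])$, and are
independent of the weights of the first $j$ generations. Moreover $\E Z=1$ and
$Z=A_0Z_0+A_1Z_1$. We put
\[
\phi(q)=2\E[A^q]=2^{-\tau(q)},\qquad H(q)=\tau(q)-q\tau'(q).
\]
The function $\tau:\R\to[-\infty,\infty)$ is concave and finite on $[0,1]$. It is
continuous on the closure of its domain of finiteness and smooth in the interior.
By \eqref{hyp}, $\tau(1)=0$ and $\tau'(1-)>0$. Hence $\tau<0$, $\tau'>0$ and
$H<0$ on $(0,1)$.

We call a real number $q$ \emph{regular} if $\tau$ is finite near $q$. We call
$W$ \emph{non-lattice} if the law of $\ln W$ given $W>0$ is not carried by a set
$a+d\mathbb Z$.

\subsection{Moments and tails of the total mass}
Let $\omega=\PP(A_0Z_0=0)$. Then $\PP(Z=0)=\omega^2<1$ and
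$1-\omega=\PP(W>0)(1-\omega^2)$. It follows that
\[
\omega=\frac{\PP(W=0)}{\PP(W>0)},\qquad \omega\phi(0)=2\PP(W=0)<1 .
\]
With $\log_20=-\infty$, define
\[
\kappa^+=\sup\{q\ge1:\tau(q)\ge0\},\qquad
\kappa^-=\inf\{q\le0:\tau(q)>\log_2\omega\},\qquad J=(\kappa^-,\kappa^+).
\]
If $\kappa^+$ is regular, then $\kappa^+>1$, $\tau(\kappa^+)=0$ and
$H(\kappa^+)>0$. If $\kappa^-$ is regular, then $\omega>0$, $\kappa^-<0$ and
$\omega\phi(\kappa^-)=1$.

\begin{lem}\label{L1}
For $q\in J$ we have $\E[Z^q]<\infty$. If $\kappa\in\{\kappa^-,\kappa^+\}$ is
regular, then $x\PP(Z^\kappa>x)$ stays between two positive constants for large
$x$. If in addition $W$ is non-lattice, it converges to some
$c_\kappa\in(0,\infty)$.
\end{lem}

For positive orders this is due to Kahane and Peyri\`ere, Guivarc'h, and Liu.
Appendix~\ref{A1} gives the references and treats negative orders.

\section{Mixed asymptotics for $\mathcal M$-cascades}\label{S:mixed}

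\subsection{Definitions and notations}
Fix $\chi>0$ and independent cascades $\mu^{(0)},\mu^{(1)},\dots$ Let
$N_T=\lfloor2^{j\chi}\rfloor$, and let $\cT_j$ be the set of nodes of generation
$j$ in the first $N_T$ trees. Let $\cF_j$ be generated by the weights of the
first $j$ generations of all trees. The partition function is
\[
\cS(j,p)=\sum_{u\in\cT_j}\mu_u^p=\sum_{m<N_T}\cS^{(m)}(j,p),
\]
where $\cS^{(m)}$ is the contribution of $\mu^{(m)}$. Its mean is
$N_T\phi(p)^j\E[Z^p]$. Sums over $|u|=j$ always refer to a single tree.

Since $H'(q)=-q\tau''(q)$, the function $H$ is non-increasing for $q<0$ and
non-decreasing for $q>0$. We can therefore define the \emph{critical orders}
$q_\chi^\pm$ by
\[
(q_\chi^-,q_\chi^+)=\{q\in J:H(q)<\chi\}\supset(0,1).
\]
With $F(q)=(\tau(q)-\chi)/q$ and $\inf\emptyset=+\infty$, we also set
\[
h_\chi^+=\sup_{q\in J,\,q>0}F(q),\qquad h_\chi^-=\inf_{q\in J,\,q<0}F(q),\qquad
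D(h)=\inf_{q\in J}(qh-\tau(q)).
\]
Thus $\chi+D(h)\ge0$ if and only if $h_\chi^+\le h\le h_\chi^-$. Moreover
\begin{equation}\label{Fprime}
F'(q)=\frac{\chi-H(q)}{q^2}.
\end{equation}
So whenever $q_\chi^\pm$ is finite and non-zero, $\tau(q_\chi^\pm)$ is finite and
$h_\chi^\pm=F(q_\chi^\pm)$.

\subsection{Scaling properties}

\begin{theo}[Scaling for an arbitrary generator]\label{T1}
Assume \eqref{hyp} and let $\chi>0$. Almost surely, for all $p\in\R$,
\[
\lim_{j\to\infty}\frac{\log_2\cS(j,p)}{-j}=\tau_\chi(p):=
\begin{cases}
\tau(p)-\chi,&q_\chi^-\le p\le q_\chi^+,\\
h_\chi^+p,&p>q_\chi^+,\\
h_\chi^-p,&p<q_\chi^-,
\end{cases}
\]
and
\begin{equation}\label{extr}
\frac{\log_2\max_{u\in\cT_j}\mu_u}{-j}\to h_\chi^+,\qquad
\frac{\log_2\min_{u\in\cT_j,\,\mu_u>0}\mu_u}{-j}\to h_\chi^- .
\end{equation}
For each $p\in(q_\chi^-,q_\chi^+)$, $\cS(j,p)/\E\cS(j,p)\to1$ almost surely.
\end{theo}

By \eqref{Fprime}, this definition of $\tau_\chi$ agrees with \eqref{var}. If $W$
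has no finite moment of negative order, then $h_\chi^-=+\infty$ and
$\tau_\chi(p)=-\infty$ for $p<0$.

\begin{rem}
Suppose that $W>0$ has moments of all orders. Then $q_\chi^-=p_\chi^-$ and
$q_\chi^+=\min(p_\chi^+,\kappa^+)$. Condition \eqref{old} fails exactly when
$\kappa^+<\infty$ and $\chi\ge\chi_c:=H(\kappa^+)$. In that case
$\tau_\chi(p)=-\chi p/\kappa^+$ for $p\ge\kappa^+$, and the slope of $\tau_\chi$
drops by $(\chi-\chi_c)/\kappa^+$ at $\kappa^+$. Raising $\chi$ beyond $\chi_c$
does not enlarge the range of positive orders at which $\tau$ is recovered.
\end{rem}

Now let $\alpha\in\{q_\chi^-,q_\chi^+\}$ be regular. Then $\alpha\ne0$. Put
\[
t_j=N_T2^{-j\tau(\alpha)},\qquad \sigma^2=-\alpha^2\tau''(\alpha)\ln2,
\qquad b_j=t_j/\ell_j ,
\]
where $\ell_j$, $d_j$ and $K_\beta$ depend on which of three exhaustive cases
holds:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll|c|c|c}
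&&\ell_j&d_j&K_\beta\\ \hline
\text{(I)}&\alpha\in J,\ H(\alpha)=\chi&\sigma\sqrt{2\pi j}&\frac12\E[Z^\alpha]&\Theta_\beta\\
\text{(II)}&\alpha=\kappa^\pm,\ H(\alpha)=\chi&2&c\,\sigma\sqrt{j/(2\pi)}&c\\
\text{(III)}&\alpha=\kappa^\pm,\ H(\alpha)<\chi&1&c\,(\chi-H(\alpha))\,j\ln2&c
\end{array}
\]
Here $c=c_\alpha$ if $W$ is non-lattice and $c=1$ otherwise, and
\[
\Theta_\beta=\lim_{n\to\infty}2^{n\tau(\alpha)}
\E\big[\|(\mu_u^\alpha)_{|u|=n}\|_\beta\big],
\]
with $\|x\|_\beta=(\sum x_i^\beta)^{1/\beta}$ and $\|x\|_\infty=\max x_i$. We
show below that this limit exists in $(0,\infty)$ in case (I), for
$1<\beta\le\infty$. Note that $H(\alpha)>0$ implies $\sigma>0$: otherwise $W$ is
constant on $\{W>0\}$ and $H\equiv\tau(0)<0$.

\begin{theo}[Exact asymptotics at and beyond a critical order]\label{T2}
Assume \eqref{hyp}. Let $\alpha\in\{q_\chi^-,q_\chi^+\}$ be regular and let
$1<\beta<\infty$. If $W$ is non-lattice, then for all $z>0$
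\begin{align}
\frac{\cS(j,\alpha)}{t_jd_j}&\to1\quad\text{in probability},\label{T2a}\\
\E\exp\Big(-z\,\frac{\cS(j,\beta\alpha)}{b_j^\beta}\Big)
&\to\exp\big(-K_\beta\,\Gamma(1-1/\beta)\,z^{1/\beta}\big),\label{T2b}\\
\PP\Big(\frac{\max_{u\in\cT_j}\mu_u^\alpha}{b_j}\le z\Big)
&\to\exp(-K_\infty/z).\label{T2c}
\end{align}
If $W$ is lattice, the normalizations are still of the exact order: each of the
three ratios $X_j$ above satisfies
$\lim_{M\to\infty}\limsup_j\PP(X_j\notin[1/M,M])=0$.
\end{theo}

If $W$ has moments of all orders, every finite critical order is regular.
Theorems~\ref{T1} and~\ref{T2} then give the exact size of $\cS(j,p)$ for all $p$
and all $\chi>0$.

\subsection{Proof of Theorem \ref{T1}}

\subsubsection{Counting the intervals of a given mass}
Let $\cN_j(h,\eps)=\#\{u\in\cT_j:2^{-j(h+\eps)}\le\mu_u\le2^{-j(h-\eps)}\}$.

\begin{prop}\label{P1}
Almost surely, for all real $h\in[h_\chi^+,h_\chi^-]$ and all $\eps>0$,
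\[
\liminf_j\ j^{-1}\log_2\cN_j(h,\eps)\ge\chi+D(h).
\]
\end{prop}

\begin{proof}
The function $D$ is concave, and $D(\tau'(1/2))=-H(1/2)>0$. So every real
$h\in[h_\chi^+,h_\chi^-]$ is a limit of points $h'$ of a fixed countable subset
of $\{\chi+D>0\}$, with $\liminf D(h')\ge D(h)$. It is therefore enough to treat
one $h$ with $\chi+D(h)>0$ and one $\eps$.

We shall use the following \emph{thinning} argument. Suppose that each of $R_j$
nodes is kept, conditionally independently, with probability at least $\pi_j$,
and that $R_j\pi_j\ge j^2$ eventually. By Chebyshev's inequality, the conditional
probability that fewer than $R_j\pi_j/2$ are kept is at most $4/(R_j\pi_j)$. By
the Borel--Cantelli lemma, at least $R_j\pi_j/2$ are kept eventually.

\emph{Step 1: the products $Q_u$.} Let $D_0(h)=\inf_{q\in\R}(qh-\tau(q))$. Fix
$h_0$ with $\chi+D_0(h_0)>0$, and $0<\delta<\chi+D_0(h_0)$. We claim that almost
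surely, for large $j$,
\begin{equation}\label{countQ}
\#\{u\in\cT_j:|\log_2Q_u+jh_0|\le2\delta j\}\ge2^{j(\chi+D_0(h_0)-2\delta)} .
\end{equation}
We use an embedded branching process, as in \cite{Big77}. Cram\'er's theorem on
$\R$ requires no moment assumption \cite[Theorem 2.2.3]{DZ}. Applied to
$-\log_2A$ given $A>0$, it provides $n$ such that
\[
\nu:=\E\,\#\{|u|=n:|\log_2Q_u+nh_0|<\delta n\}\ge2^{n(D_0(h_0)-\delta)} .
\]
Select a node of generation $kn$ if each of the $k$ successive blocks of $n$
weights on its path satisfies this constraint. In each tree the selected nodes
form a Galton--Watson process with mean $\nu$ and bounded offspring. Its $k$th
generation has variance at most $C\nu^{k-1}\sum_{i<k}\nu^i$.

Take $k=\lfloor j/n\rfloor$, and let $R_j$ count the selected nodes of generation
$kn$ in the $N_T$ trees. Then $\E R_j=N_T\nu^k$ and
\[
\frac{\Var R_j}{(\E R_j)^2}\le\frac{Ck\max(1,\nu^{-k})}{N_T},
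\]
which is exponentially small. Hence $R_j\ge N_T\nu^k/2$ eventually. Extend each
selected node by $j-kn<n$ zeros, and keep it if the new weights lie in
$[\eta,1/\eta]$, where $\PP(\eta\le A\le1/\eta)>0$. Thinning gives
\eqref{countQ}.

\emph{Step 2: the factors $Z_u$.} Suppose first that $D(h)=D_0(h)$. Take $h_0=h$
and keep the nodes in \eqref{countQ} with $Z_u\in[\eta,1/\eta]$, for a small
$\eta>0$. Thinning and letting $\delta\to0$ give the result.

Suppose now that $D_0(h)<D(h)$. The convex function $f(q)=qh-\tau(q)$ then takes
a value smaller than $\inf_Jf$ at some $q_1\notin\overline J$. The endpoint
$\kappa$ of $J$ nearest to $q_1$ is regular, $\kappa f'(\kappa)<0$, and
$\inf_Jf=f(\kappa)$. With $h_0=\tau'(\kappa)$, this reads
\[
y:=\kappa(h_0-h)>0,\qquad D(h)=D_0(h_0)-y .
\]
In particular Step 1 applies to $h_0$. By Lemma~\ref{L1}, for a large constant
$C$ and all large $j$,
\[
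\PP(2^{jy}<Z^\kappa\le C2^{jy})\ge C^{-1}2^{-jy}.
\]
On this event $\log_2Z=-j(h-h_0)+O(1)$. Keep the nodes in \eqref{countQ} for
which $Z_u$ belongs to this event. For small $\delta$, thinning leaves at least
$2^{j(\chi+D(h)-3\delta)}$ nodes, all counted in $\cN_j(h,3\delta)$. Let
$\delta\to0$.
\end{proof}

\subsubsection{The exponents}
By Markov's inequality and the Borel--Cantelli lemma, almost surely, for every
rational $q\in J\cup\{0\}$,
\begin{equation}\label{markov}
\cS(j,q)\le j^2\,2^{j(\chi-\tau(q))}\quad\text{for large }j.
\end{equation}
Since $\mu_u^q\le\cS(j,q)$, all positive masses are at most
$2^{-j(h_\chi^+-o(1))}$. They are also eventually at least $2^{-jh}$, for each
$h>h_\chi^-$. Proposition~\ref{P1} with $h=h_\chi^+$ and with $h\uparrow h_\chi^-$
gives the opposite bounds. This proves \eqref{extr}.

For $0<q/p\le1$ we have $\cS(j,p)\le\cS(j,q)^{p/q}$. So \eqref{markov} and the
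variational expression in \eqref{var} give
$\liminf(-j^{-1}\log_2\cS(j,p))\ge\tau_\chi(p)$ for all $p\neq0$. For $p=0$ this
is \eqref{markov} itself.

Conversely, let $q\in(q_\chi^-,q_\chi^+)$. Then $D(\tau'(q))=-H(q)>-\chi$, and
Proposition~\ref{P1} at $h=\tau'(q)$ gives
\[
\limsup_j\frac{\log_2\cS(j,p)}{-j}\le\tau(q)-\chi+(p-q)\tau'(q).
\]
If $p\in(q_\chi^-,q_\chi^+)$, take $q=p$. If $p=q_\chi^-=0$, let $q\downarrow0$
and use $\tau'(q)>0$. For every other $p$, bound $\cS(j,p)$ below by its largest
term and use \eqref{extr}.

The last assertion is proved as in \cite[Proposition 1]{BGHM}. Let
$p\in(q_\chi^-,q_\chi^+)$, and let $s>1$ be close to $1$. The von Bahr--Esseen
inequality \cite{BE65} and Lemma~\ref{L2} of Appendix~\ref{A2} give
\[
\E\Big|\frac{\cS(j,p)}{\E\cS(j,p)}-1\Big|^s
\le Cj^sN_T^{1-s}\,2^{j(s\tau(p)-\tau(sp))^+}.
\]
As $s\downarrow1$, $s\tau(p)-\tau(sp)=(s-1)(H(p)+o(1))$. Since $H(p)<\chi$, the
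bound is summable in $j$ for $s$ close enough to $1$. \qed

\subsection{Proof of Theorem \ref{T2}}

\subsubsection{Merging the intervals one generation at a time}
Put $B=A^\alpha/\phi(\alpha)$, $V_u=Q_u^\alpha/\phi(\alpha)^{|u|}$,
$\zeta=Z^\alpha$ and $\zeta_u=Z_u^\alpha$, and let
\[
\rho(r)=2\E[B^r]=2^{r\tau(\alpha)-\tau(r\alpha)} .
\]
Since $\rho(1)=1$, there is a random walk $(\Sigma_k)$ such that
\begin{equation}\label{m21}
\E\sum_{|v|=k}V_vf(V_v)=\E f(e^{\Sigma_k}).
\end{equation}
Its steps have mean $H(\alpha)\ln2$ and variance $\sigma^2$, and
$\E e^{(s-1)\Sigma_k}=\rho(s)^k$. Hence $\xi_j=\ln N_T-\Sigma_j$ satisfies
\begin{equation}\label{xi}
\frac{\xi_j}{\sqrt j}\Rightarrow\cN(0,\sigma^2)\ \text{ in cases (I), (II)},
\qquad
\frac{\xi_j}j\to(\chi-H(\alpha))\ln2\ \text{ in case (III)},
\end{equation}
with bounded second moments.

For $\beta\in[1/2,\infty]$, let $U_n=\|(V_u\zeta_u)_{|u|=n}\|_\beta$. Then
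$\cS^{(0)}(j,\beta\alpha)=(\phi(\alpha)^jU_j)^\beta$ for finite $\beta$. Also
$U_{n+1}=\|(Y,Y')\|_\beta$, where $Y,Y'$ are independent copies of $BU_n$, with
$B$ independent of $U_n$. For $0<r<1$ and $r\le\beta$, subadditivity gives
\begin{equation}\label{Ur}
\E[U_n^r]\le\rho(r)^n\E[\zeta^r]<\infty .
\end{equation}

We use the following test functions on $[0,\infty)$:
\begin{equation}\label{tests}
\psi(x)=
\begin{cases}
\mathbf 1_{\{x>z\}},&\beta=\infty,\\
1-e^{-zx^\beta},&1\le\beta<\infty,\\
e^{izx}-1-iz\sin x,&\beta=1,\\
e^{izx^\beta}-1-izx^\beta,&1/2\le\beta<1.
\end{cases}
\end{equation}
Because $(ab-1)-(a-1)-(b-1)=(a-1)(b-1)$, each of them satisfies
\begin{equation}\label{defect}
|\psi(\|(x,y)\|_\beta)-\psi(x)-\psi(y)|\le C(1\wedge x^r)(1\wedge y^r),
\qquad 0<r\le\beta\wedge1 .
\end{equation}
Let $\ell>0$, possibly depending on $j$. For $0\le n\le j$ set
$G_n(w)=w^{-1}\E\psi(wU_n)$ and
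\begin{equation}\label{Psi}
\Psi_{j,n}=N_T\,\E\sum_{|v|=j-n}\psi\Big(\frac\ell{N_T}V_vU_n^{(v)}\Big)
=\ell\,\E G_n\Big(\frac\ell{N_T}e^{\Sigma_{j-n}}\Big).
\end{equation}
Here $U_n^{(v)}$ is the copy of $U_n$ rooted at $v$, and the second equality is
\eqref{m21}.

The quantity we need is $\Psi_{j,j}=N_T\E\psi(\ell U_j/N_T)$, while for fixed $n$
the quantity $\Psi_{j,n}$ is an explicit functional of the random walk. We pass
from one to the other by telescoping, an idea close to Goldie's implicit renewal
method \cite{Gol91}. Condition on $V_v$ for $|v|=j-n-1$, and apply \eqref{defect}
to the two independent children of $v$. By \eqref{Ur} and \eqref{m21}, for
$1/2\le r<1$ and $r\le\beta$,
\begin{equation}\label{step}
|\Psi_{j,n+1}-\Psi_{j,n}|\le
C\ell\,\E\Big[w^{-1}\big(1\wedge w^r\rho(r)^n\big)^2\Big],
\qquad w=\frac\ell{N_T}e^{\Sigma_{j-n-1}} .
\end{equation}

We recall two classical facts about a random walk with $\sigma>0$ \cite{Sto67}.
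Let $g$ be almost everywhere continuous, with $|g(y)|\le Ce^{-\delta|y|}$ for
some $\delta>0$. First,
\begin{equation}\label{conc}
\sup_y\E|g(\Sigma_k+y)|\le C(k+1)^{-1/2}.
\end{equation}
Second, if $y_k=o(\sqrt k)$ and the steps are non-lattice, then
\begin{equation}\label{llt}
\sigma\sqrt{2\pi k}\;\E g(\Sigma_k-\E\Sigma_k+y_k)\to\int_\R g .
\end{equation}
For lattice steps of span $d$ and real $g$, the limit points in \eqref{llt} lie
between the infimum and the supremum over $y$ of $d\sum_{i\in\mathbb Z}g(y+id)$.

\begin{prop}\label{P2}
Assume that $\beta\ge1$, or that $1/2<\beta<1$ and $\rho(\beta)<1$.
\begin{enumerate}
\item[(a)] If $H(\alpha)>0$, there is $\varrho<1$ such that
$|\Psi_{j,n+1}-\Psi_{j,n}|\le C\ell j^{-1/2}\varrho^n$ for all $0\le n<j$ and all
$\ell>0$.
\item[(b)] If $\ell$ stays bounded, then $\Psi_{j,j}-\Psi_{j,0}\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We can choose $r\in(1/2,1)$ with $r\le\beta$ and $\rho(r)<1$. Indeed, take
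$r=\beta$ if $\beta<1$. Otherwise take $r$ close to $1$, using
$\rho'(1)=H(\alpha)\ln2>0$. The integrand in \eqref{step} is at most
$\rho(r)^n(w^{r-1}\wedge w^{2r-1})$, and the last factor decays exponentially in
$|\ln w|$. By \eqref{conc}, the right side of \eqref{step} is at most
$C\ell\rho(r)^n(j-n)^{-1/2}$. We conclude with $(j-n)(n+1)\ge j$.

(b) By (a) we may assume $H(\alpha)\le0$. Then $\rho\ge1$ on $(0,1)$, so
$\beta\ge1$. Choose $s\in(1,3/2)$ with $\rho(s)<2^{(s-1)\chi}$. Then choose
$r\in(3/4,1)$ with $\rho(r)^{s/r}<2^{(s-1)\chi}$. Since
$(1\wedge y)^2\le y^{s/r}$, the right side of \eqref{step} is at most
\[
C\ell^sN_T^{1-s}\rho(s)^{j-n-1}\rho(r)^{ns/r}.
\]
The sum over $n<j$ is exponentially small in $j$.
\end{proof}

\begin{prop}\label{P3}
Let $\beta$ be as in Proposition~\ref{P2} and let $\ell=\ell_j$. Let $\psi$ be
one of the functions \eqref{tests}, other than $1-e^{-zx}$, and put
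$\cI(\psi)=\int_0^\infty\psi(x)x^{-2}dx$.
\begin{enumerate}
\item[(a)] In case \textup{(I)}, $\Theta_\beta=\lim_n\E U_n$ exists in
$(0,\infty)$.
\item[(b)] If $W$ is non-lattice, then $\Psi_{j,j}\to K_\beta\,\cI(\psi)$.
\item[(c)] If $W$ is lattice and $\beta>1$, the limit points of $\Psi_{j,j}$ lie
in $[C^{-1}\cI(\psi),C\cI(\psi)]$, with $C$ independent of $z$.
\end{enumerate}
\end{prop}

\begin{proof}
For some $\delta\in(0,1)$ we have
\begin{equation}\label{decay}
|\psi(x)|\le C(x^{1+\delta}\wedge x^{1-\delta}).
\end{equation}

\emph{Case \textup{(I)}.} Here $\E\zeta<\infty$, so $\E U_n<\infty$. Since
$\beta\ge1/2$, homogeneity gives $|\,\|(x,y)\|_\beta-x-y|\le C\sqrt{xy}$. Take
$r$ as in the proof of Proposition~\ref{P2}(a). Using $2\E B=1$ and \eqref{Ur},
\[
|\E U_{n+1}-\E U_n|\le C\big(\E\sqrt{U_n}\big)^2\le C\rho(r)^{n/r}.
\]
So $\E U_n$ converges exponentially fast to a finite limit
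$\Theta_\beta\ge\Theta_\infty$. If $\Theta_\infty$ were zero, we would have
$\E\max_{u\in\cT_j}\mu_u^\alpha\le Ct_j\varrho^j$ for some $\varrho<1$. But
\eqref{extr} says that this maximum is $t_j2^{o(j)}$ almost surely. This proves
(a).

Let $g(y)=e^{-y}\psi(e^y)$. Then $\int g=\cI(\psi)$ and
$G_n(e^y)=\E[U_n\,g(y+\ln U_n);U_n>0]$. For fixed $n$ we have
$\E\Sigma_{j-n}+\ln(\ell_j/N_T)=O(\ln j)$. In the non-lattice case, \eqref{llt},
\eqref{conc} and dominated convergence therefore give
\[
\Psi_{j,n}\to\E[U_n]\,\cI(\psi)\qquad(j\to\infty).
\]
By Proposition~\ref{P2}(a), $|\Psi_{j,j}-\Psi_{j,n}|\le C\varrho^n$ uniformly in
$j\ge n$. Letting $n\to\infty$ proves (b). In (c) the function $\psi$ is
non-decreasing, so $d\sum_ig(y+id)$ lies between $e^{-d}\cI(\psi)$ and
$e^d\cI(\psi)$, and the same argument applies.

\emph{Cases \textup{(II)} and \textup{(III)}.} By Proposition~\ref{P2}(b), it is
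enough to study $\Psi_{j,0}=\ell_j\E G_0(\ell_je^{-\xi_j})$. By Lemma~\ref{L1},
$w^{-1}\PP(w\zeta>x)\le C/x$ for all $w,x>0$. Together with \eqref{decay}, this
shows that $G_0$ is bounded. Also
$|G_0(w)|\le Cw^{-\delta}\E\zeta^{1-\delta}\to0$ as $w\to\infty$.

In the non-lattice case $w^{-1}\PP(w\zeta>x)\to c/x$ as $w\to0$, and the same
bounds give $G_0(0+)=c\,\cI(\psi)$. By \eqref{xi}, $\E G_0(\ell_je^{-\xi_j})$
tends to $G_0(0+)/2$ in case (II) and to $G_0(0+)$ in case (III). This is (b).
For (c), write $G_0(w)=\int w^{-1}\PP(w\zeta>x)\,d\psi(x)$ and
$\cI(\psi)=\int x^{-1}d\psi(x)$, and use the two-sided bound of Lemma~\ref{L1}.
\end{proof}

\subsubsection{Beyond the critical order}
The left sides of \eqref{T2b} and \eqref{T2c} equal $(1-\Psi_{j,j}/N_T)^{N_T}$,
with $\ell=\ell_j$ and with $\psi(x)=1-e^{-zx^\beta}$ and
$\psi(x)=\mathbf 1_{\{x>z\}}$ respectively. The corresponding values of
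$\cI(\psi)$ are $\Gamma(1-1/\beta)z^{1/\beta}$ and $1/z$. Both limits follow from
Proposition~\ref{P3}(b). In the lattice case use Proposition~\ref{P3}(c), and let
$z\to0$ and $z\to\infty$.

\subsubsection{At the critical order}\label{S:crit}
Take $\beta=1$, $\psi(x)=1-e^{-x}$ and $\ell=z/d_j$. Then
\[
\E\exp\Big(-z\frac{\cS(j,\alpha)}{t_jd_j}\Big)
=\Big(1-\frac{\Psi_{j,j}}{N_T}\Big)^{N_T}.
\]
By Proposition~\ref{P2}(b),
\[
\Psi_{j,j}=\frac z{d_j}\,\E G_0\big(e^{-\xi_j-\ln(d_j/z)}\big)+o(1),
\qquad G_0(w)=\int_0^\infty e^{-wx}\,\PP(\zeta>x)\,dx .
\]
The shift $\ln(d_j/z)=O(\ln j)$ does not affect \eqref{xi}. In case (I), $G_0$
decreases from $\E\zeta$ to $0$, so the expectation tends to $\E\zeta/2=d_j$. In
cases (II) and (III) with $W$ non-lattice, $G_0(e^{-y})=cy^++o(|y|)$ as
$|y|\to\infty$. The expectation is then equivalent to $c\,\E\xi_j^+\sim d_j$.

Thus $\Psi_{j,j}\to z$, which is \eqref{T2a}. For lattice $W$ in cases (II) and
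(III), $G_0(e^{-y})/y$ stays between two positive constants as $y\to\infty$. The
limit points of $\Psi_{j,j}$ then lie in $[z/C,Cz]$, which gives the last
assertion of the theorem. \qed

\subsection{Multifractal formalism and negative dimensions}
The box-counting formalism of \cite[Theorem 4]{BGHM} holds for all generators,
once the Legendre transform is restricted to $J$.

\begin{theo}\label{T3}
Assume \eqref{hyp}. Almost surely, for every real $h\in[h_\chi^+,h_\chi^-]$,
\[
\lim_{\eps\to0}\liminf_j\frac{\log_2\cN_j(h,\eps)}j
=\lim_{\eps\to0}\limsup_j\frac{\log_2\cN_j(h,\eps)}j=\chi+D(h).
\]
For every other real $h$, $\cN_j(h,\eps)=0$ for small $\eps$ and large $j$.
\end{theo}

\begin{proof}
The lower bound is Proposition~\ref{P1}. For the upper bound, combine
$\cN_j(h,\eps)\le2^{j(qh+|q|\eps)}\cS(j,q)$ with \eqref{markov}, and optimize
over rational $q\in J$. The last claim follows from \eqref{extr}.
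\end{proof}

If $\kappa^+$ is regular, then $D(h)=\kappa^+h$ for $h\le\tau'(\kappa^+)$. This
straight branch of negative dimensions becomes visible when $\chi>H(\kappa^+)$.

\subsection{Central and stable limit theorems}
In this subsection we assume that
\begin{equation}\label{hyp2}
W>0\text{ a.s.},\qquad W\text{ is non-lattice},\qquad
\{q:\E[W^q]<\infty\}\text{ is open}.
\end{equation}
Then every finite critical order $\alpha$ is regular. Since $\omega=0$, either
$\alpha\in J$ or $\alpha=\kappa^+$. In particular $H(\alpha)>0$.

Let $p\in[q_\chi^-,q_\chi^+]$ be real and non-zero. Let $\alpha$ be the critical
order with the sign of $p$, and let $\beta=p/\alpha\in[0,1]$, with $\beta=0$ if
$\alpha$ is infinite. Orders with $\beta>1$ are covered by \eqref{T2b}, and
$\cS(j,0)$ is deterministic. Gaussian limits for related statistics are given in
\cite{BGHM,LS14}; part 1 below is included for completeness. A stable law of
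index $2$ means a Gaussian law.

\begin{theo}[Fluctuations at every order]\label{T4}
Assume \eqref{hyp} and \eqref{hyp2}. There are constants $m_j$, equal to
$\E\cS(j,p)$ if $\beta<1$, such that $(\cS(j,p)-m_j)/s_j$ converges to a
non-degenerate law, as follows.
\begin{enumerate}
\item If $\beta<1/2$, the limit is Gaussian and $s_j^2=\Var\cS(j,p)$.
\item If $\beta=1$, or if $1/2\le\beta<1$ and $\tau(p)>\beta\tau(\alpha)$, the
limit is stable of index $1/\beta$. Here $s_j=b_j^\beta$ if $\beta>1/2$, and
$s_j=(t_jd_j)^{1/2}$ if $\beta=1/2$.
\item Let $1/2\le\beta<1$ and $\tau(p)\le\beta\tau(\alpha)$. Put
$\kappa_p=\sup\{s\ge1:\tau(sp)\ge s\tau(p)\}$ and $\gamma=\kappa_p\wedge2$. Let
$a_j=2^{-j\tau(p)}N_T^{1/\gamma}$, multiplied by $\sqrt j$ if $\kappa_p=2$.
\begin{enumerate}
\item If $\tau(p)=\beta\tau(\alpha)$ or $a_j/t_j^\beta\to\infty$, the limit is
stable of index $\gamma$ and $s_j=a_j$. This alternative always holds in cases
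\textup{(I)} and \textup{(II)}.
\item Otherwise $s_j=t_j^\beta$, and $a_j/s_j$ tends to $0$ or to $1$. In the
first case the limit is stable of index $1/\beta$. In the second it is a sum of
independent stable variables of indices $1/\beta$ and $\gamma$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{proof}
\textbf{Part 1.} Let $Y_j$ and $R$ be as in Lemma~\ref{L2}. We have
\[
\Var Y_j\ge\Var\E[Y_j|\cF_1],\qquad
\Var Y_j\ge\E\Var(Y_j|\cF_j)=R(2)^j\Var(Z^p).
\]
Hence $\Var Y_j\ge C^{-1}\max(1,R(2))^j$. By Lemma~\ref{L2}, for small $\delta>0$
the Lyapunov ratio of order $2+2\delta$ is at most
\[
Cj^{2+2\delta}N_T^{-\delta}\max\big(1,R(2+2\delta)/R(2)^{1+\delta}\big)^j .
\]
As $\delta\to0$, $R(2+2\delta)/R(2)^{1+\delta}=2^{\delta(H(2p)+o(1))}$. Since
$H(2p)<\chi$, the Lyapunov ratio tends to $0$ if $\delta$ is small.

\textbf{Part 2.} For $\beta<1$ the hypothesis says that $\rho(\beta)<1$. Take the
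complex function $\psi$ in \eqref{tests}. Take $\ell=\ell_j$ if $\beta>1/2$, and
$\ell=1/d_j$ if $\beta=1/2$. Then
$X:=\cS^{(0)}(j,p)/s_j=(\ell U_j/N_T)^\beta$. Let $\nu_j=\E X$ if $\beta<1$ and
$\nu_j=\E\sin X$ if $\beta=1$, and set $m_j=N_Ts_j\nu_j$. We have
\[
\E e^{izX}=1+iz\nu_j+\Psi_{j,j}/N_T .
\]
By \eqref{Ur}, $|\nu_j|\le C(\ell/N_T)^r\rho(r)^j$ for some $r\in[1/2,1)$ with
$\rho(r)<1$. So $N_T\nu_j^2\to0$. If $\Psi_{j,j}$ converges, the characteristic
function of $(\cS(j,p)-m_j)/s_j$ therefore tends to $\exp(\lim\Psi_{j,j})$. For
$\beta>1/2$, Proposition~\ref{P3} gives the limit $K_\beta\cI(\psi)$. This is the
exponent of a stable law with L\'evy measure
$K_\beta\beta^{-1}y^{-1-1/\beta}dy$ on $(0,\infty)$.

For $\beta=1/2$, inequality \eqref{step} with $r=1/2$ gives
\[
|\Psi_{j,n+1}-\Psi_{j,n}|\le Cd_j^{-1}\rho(1/2)^{2n}.
\]
In case (I), $G_n$ is bounded, $G_n(0+)=-z^2\E U_n/2$ and $G_n(\infty)=0$. By the
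central limit theorem for $\Sigma$, $\Psi_{j,n}\to-z^2\E U_n/(2\E\zeta)$. The
summable bound above shows that $\E U_n$ has a finite limit $\Theta_{1/2}$ and
that $\Psi_{j,j}\to-z^2\Theta_{1/2}/(2\E\zeta)$. Moreover
$\Theta_{1/2}\ge\E\zeta$, because $\|\cdot\|_{1/2}\ge\|\cdot\|_1$.

In cases (II) and (III), $d_j\to\infty$, so $\Psi_{j,j}-\Psi_{j,0}\to0$. The
function $\psi(x)+\frac{z^2}2(1-e^{-x})$ satisfies \eqref{decay}, so it
contributes a bounded amount to $G_0$. The computation of Section~\ref{S:crit}
then gives $\Psi_{j,0}\to-z^2/2$.

\textbf{Part 3.} The generator $W^p/\E[W^p]$ has scaling function
$s\mapsto\tau(sp)-s\tau(p)$. This function is strictly concave, vanishes at $1$,
and is non-negative at $1/\beta>1$. So this generator satisfies \eqref{hyp}.
Moreover $\kappa_p\ge1/\beta$, with equality if and only if
$\tau(p)=\beta\tau(\alpha)$.

Let $M^{(m)}$ and $M_u$ be the total masses of the cascades built from these
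weights in tree $m$ and below the node $u$. Put
\begin{gather*}
\Lambda_j=\E[Z^p]\,\phi(p)^j\sum_{m<N_T}(M^{(m)}-1),\\
\Delta_j=\sum_{u\in\cT_j}Q_u^p\,(Z_u^p-\E[Z^p]),\qquad
\Delta_j'=\E[Z^p]\sum_{u\in\cT_j}Q_u^p\,(M_u-1).
\end{gather*}
Since $\phi(p)^j\sum_{m<N_T}M^{(m)}=\sum_{u\in\cT_j}Q_u^pM_u$, we have
\begin{equation}\label{dec}
\cS(j,p)-\E\cS(j,p)=(\Lambda_j-\Delta_j')+\Delta_j ,
\end{equation}
and $\Lambda_j-\Delta_j'$ is $\cF_j$-measurable. The two terms on the right are
those studied in \cite{BGHM}. By Lemma~\ref{L1}, $M^{(0)}$ has finite variance if
$\kappa_p>2$, and a tail equivalent to a multiple of $x^{-\kappa_p}$ otherwise.
The classical limit theorems \cite[XVII.5]{Fel} show that $\Lambda_j/a_j$
converges to a non-degenerate stable law of index $\gamma$.

We first settle two points about the parameters. If $\kappa_p=1/\beta$ in case
(II) or (III), then $\tau(p)=\beta\tau(\kappa^+)=0$, so $p=1$. Then
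$\Delta_j=\Delta_j'$ and the claim is proved. We may thus assume case (I)
whenever $\kappa_p=1/\beta$. Next let $\kappa_p>1/\beta$. If $\beta=1/2$, then
$a_j/t_j^\beta=2^{j(\beta\tau(\alpha)-\tau(p))}$ grows exponentially. If
$\beta>1/2$ and $H(\alpha)=\chi$, then $s\mapsto(\chi-\tau(sp))/s$ has derivative
$(H(sp)-\chi)/s^2>0$ on $(1/\beta,\gamma)$. Hence
\[
\beta(\chi-\tau(\alpha))<\frac{\chi-\tau(\gamma p)}\gamma
\le\frac\chi\gamma-\tau(p),
\]
and again $a_j/t_j^\beta\to\infty$.

Let $w_u=Q_u^\alpha/t_j$. Both $\Delta_j/t_j^\beta$ and $\Delta_j'/t_j^\beta$
have the form $\sum_{u\in\cT_j}w_u^\beta\eta_u$. The $\eta_u$ are i.i.d.,
centered, bounded below and independent of $\cF_j$, and
$x^{1/\beta}\PP(\eta_u>x)$ has a finite limit. Call this limit $K$ for $\Delta_j$
and $K'$ for $\Delta_j'$. Then $K>0$ exactly in cases (II) and (III), and $K'>0$
exactly when $\kappa_p=1/\beta$.

\emph{Suppose $\beta=1/2$.} The tail bound gives
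$|\E e^{ix\eta_u}-1|\le Cx^2(1+|\ln|x||)$. Put $\epsilon_j=t_j/a_j^2$.
Conditioning on $\cF_j$ and using \eqref{m21},
\[
|\E e^{iz\Delta_j/a_j}-1|\le
C_z\,\epsilon_j\,(1+|\ln\epsilon_j|+\E|\xi_j|),
\]
and likewise for $\Delta_j'$. If $\kappa_p>2$, then $\epsilon_j$ is exponentially
small. If $\kappa_p=2$, then $\epsilon_j=1/j$ and $\E|\xi_j|=O(\sqrt j)$. In both
cases $\Delta_j/a_j$ and $\Delta_j'/a_j$ tend to $0$ in probability, and
\eqref{dec} gives the claim.

\emph{Suppose $\beta>1/2$.} We condition on $\cF_j$, as is done for one tree in
\cite{IKM19}. Proposition~\ref{P2} remains valid with $\zeta_u\equiv1$. Applying
it as in Section~\ref{S:crit}, with $\ell=z$, shows that
$\sum_uw_u\to\vartheta$ in probability. Here $\vartheta=1/2$ in cases (I) and
(II), and $\vartheta=1$ in case (III). By \eqref{m21} and \eqref{xi}, for $x>0$,
\[
\PP(\max_uw_u>x)\le\E[e^{\xi_j};e^{-\xi_j}>x]\to0 .
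\]
Let $\cI_z=\int_0^\infty(e^{izx^\beta}-1-izx^\beta)x^{-2}dx$. For the marks of
$\Delta_j$, the standard expansion is
$\E e^{izw^\beta\eta_u}=1+w(K\cI_z+o(1))$ as $w\to0$. For those of $\Delta_j'$ it
holds with $K'$. Therefore, in probability,
\begin{equation}\label{cond}
\E[e^{iz\Delta_j/t_j^\beta}|\cF_j]\to e^{\vartheta K\cI_z},\qquad
\E[e^{iz\Delta_j'/t_j^\beta}|\cF_j]\to e^{\vartheta K'\cI_z}.
\end{equation}

If $\kappa_p>1/\beta$, then $\Delta_j'/t_j^\beta\to0$ in probability. By
\eqref{cond}, $\Delta_j/t_j^\beta$ converges in law and is asymptotically
independent of $\cF_j$. From their explicit forms, $a_j/t_j^\beta$ tends to
$\infty$, $0$ or $1$. The last two values occur only in case (III), where $K>0$.
The three stated limits now follow from \eqref{dec}.

If $\kappa_p=1/\beta$, we are in case (I). Then $a_j=t_j^\beta$ and
$\Delta_j/a_j\to0$ in probability. The characteristic function of
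$\Lambda_j/a_j$ tends to $e^{K'\cI_z}$. By \eqref{cond}, it also equals
\[
e^{K'\cI_z/2}\,\E e^{iz(\Lambda_j-\Delta_j')/a_j}+o(1).
\]
So $(\Lambda_j-\Delta_j')/a_j$ converges to the stable law with exponent
$K'\cI_z/2$, and \eqref{dec} concludes the proof.
\end{proof}

\section{Extension to wavelet based partition functions}\label{S:wav}
Let $g$ be real, bounded, piecewise continuous, supported in $[0,2^{j_0}]$ for an
integer $j_0\ge0$, and non-zero on some interval. As in \cite{BGHM}, put
\[
\cS_g(j,p)=\sum_{m<N_T}\ \sum_{k=0}^{2^j-2^{j_0}-1}
\Big|\int g(2^jt-k)\,d\mu^{(m)}(t)\Big|^p .
\]

\begin{theo}\label{T5}
Assume \eqref{hyp} and $\PP(W=1)<1$. For all $\chi>0$ and $p>0$,
$-j^{-1}\log_2\cS_g(j,p)\to\tau_\chi(p)$ almost surely.
\end{theo}

\begin{proof}
One bound follows from $\cS_g(j,p)\le C\cS(j,p)$. For the other, keep only the
indices $k$ divisible by $2^{j_0+1}$. The corresponding coefficients are
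$Q_uZ_u^g$, with $u$ of generation $j-j_0-1$. The $Z_u^g$ are independent of the
$Q_u$, and are independent copies of $Z^g=\int g(2^{j_0+1}t)\,d\mu(t)$.

Choose a dyadic interval $I_v$ on which $g(2^{j_0+1}\cdot)$ has constant sign and
modulus at least $\eta>0$. Then $|Z^g|\ge\eta Q_vZ_v-|R|$, where $R$ is the
integral outside $I_v$ and $Z_v$ is independent of $(Q_v,R)$. Hence
$\PP(|Z^g|>x)\ge C^{-1}\PP(Z>C(x+1))$ for all $x\ge0$. The variable $Z$ is
unbounded, since $\|Z\|_{L^\infty}=\|W\|_{L^\infty}\|Z\|_{L^\infty}$ and
$\|W\|_{L^\infty}>1$. After increasing $C$ we obtain
\[
\PP(|Z^g|>x)\ge C^{-1}\PP(Z>Cx),\qquad x\ge0 .
\]

Step 1 of Proposition~\ref{P1} is unchanged by a bounded shift of the generation.
In Step 2, replace each event $\{a\le Z_u\le b\}$ by $\{|Z_u^g|>a/(2C)\}$, which
is at least $C^{-1}$ times as likely. For $\chi+D(h)>0$ and $\eps>0$, we find
that eventually at least $2^{j(\chi+D(h)-\eps)}$ coefficients have modulus at
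least $2^{-j(h+\eps)}$. Take $h=\tau'(p)$ if $p<q_\chi^+$, and let
$h\to h_\chi^+$ otherwise.
\end{proof}

\section{Examples}\label{S:ex}

\emph{Log-normal cascades.} For an intermittency coefficient $\lambda^2\in(0,2)$,
put $\kappa=2/\lambda^2$. Then $\tau(p)=(p-1)(1-p/\kappa)$, $\kappa^+=\kappa$ and
$H(p)=p^2/\kappa-1$. So $\chi_c=\kappa-1$ and
\[
q_\chi^+=\min\big(\sqrt{\kappa(1+\chi)},\kappa\big),\qquad
h_\chi^+=\begin{cases}
1+1/\kappa-2\sqrt{(1+\chi)/\kappa},&\chi\le\kappa-1,\\
-\chi/\kappa,&\chi\ge\kappa-1 .
\end{cases}
\]
For $\chi>\kappa-1$ the first expression, which is the slope given by the formula
of \cite{BGHM}, exceeds the true slope by $(\sqrt{(1+\chi)/\kappa}-1)^2$. Thus
\eqref{old} cannot be dropped without changing the conclusion. The largest mass
has exact order $j^{-1/(2q_\chi^+)}2^{-jh_\chi^+}$ for $\chi<\kappa-1$, and
$2^{j\chi/\kappa}$ for $\chi\ge\kappa-1$.

\emph{Log-Gamma and log-Poisson cascades.} The log-Gamma generator simulated in
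\cite{BGHM} has infinite moments of high order, so it lies outside the hypotheses
of that paper. It satisfies \eqref{hyp2}, and all the results above apply to it.
The log-Poisson generator is lattice and has moments of all orders.
Theorems~\ref{T1}, \ref{T3} and~\ref{T5} apply to it, and so does the last
assertion of Theorem~\ref{T2}.

\emph{A generator that can vanish.} Let $W=1/a$ with probability $a\in(1/2,1)$,
and $W=0$ otherwise. Then $\tau(p)=(p-1)\log_2(2a)$ is affine. Nevertheless
$\tau_\chi$ has a corner at $q_\chi^-=\kappa^-=\ln(2-2a)/\ln(2a)$, where case
(III) holds for every $\chi>0$.

\appendix
\section{Proof of Lemma \ref{L1}}\label{A1}
For $q>1$, $\E[Z^q]<\infty$ if and only if $\tau(q)>0$ \cite{KP76}. Suppose that
$\kappa>1$, $2\E[A^\kappa]=1$ and $\E[A^\kappa\ln^+A]<\infty$. Then
$x^\kappa\PP(Z>x)$ has positive and finite lower and upper limits, and they
coincide if $\ln A$ is non-arithmetic; see \cite{Gui90} and
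\cite[Theorem 2.2]{Liu00}. This covers all non-negative orders.

For negative orders we use Laplace transforms, as in \cite{Mol96,Liu01}. Let
\[
\cL(t)=\E[e^{-tZ};Z>0],\qquad \cL_1(t)=\E[\cL(tA);A>0].
\]
The equation $Z=A_0Z_0+A_1Z_1$ gives $\omega^2+\cL=(\omega+\cL_1)^2$, that is,
\begin{equation}\label{lap}
\cL=2\omega\cL_1+\cL_1^2 .
\end{equation}
Let $0<s<|\kappa^-|$. Choose $b>2\omega$ with $b\,\E[A^{-s}]<1$ and
$b\,\PP(A>0)<1$. Since $\cL_1(t)\to0$ as $t\to\infty$, we have $\cL\le b\cL_1$
beyond some $t_0$. So $\cL(t)\le(t_0/t)^s+b\,\E[\cL(tA);A>0]$ for all $t>0$.
Iterating $n$ times,
\[
\cL(t)\le(t_0/t)^s\sum_{k<n}(b\,\E[A^{-s}])^k+(b\,\PP(A>0))^n .
\]
Hence $\cL(t)$ and $\cL_1(t)$ are $O(t^{-s})$. It follows that
$\PP(0<Z\le x)\le e\,\cL(1/x)\le Cx^s$, which proves the moment assertion.

Now let $\kappa^-=-s$ be regular. Put $f(x)=e^{sx}\cL(e^x)$ and
$g(x)=e^{sx}\cL_1(e^x)^2$. The function $g$ is positive and continuous. It decays
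exponentially at both ends, by the previous bound with an exponent in $(s/2,s)$.

Let $(X_n)$ be the random walk with step law
$2\omega\,\E[A^{-s};\ln A\in\cdot\,]$. This is a probability because
$\omega\phi(-s)=1$. Its mean $\omega\phi'(-s)$ is finite, and is negative because
$\phi$ is convex and $\phi(-s)>\phi(0)$. Equation \eqref{lap} reads
$f(x)=\E f(x+X_1)+g(x)$. Moreover
$\E f(x+X_n)\le e^{sx}(\omega\phi(0))^n\to0$. Therefore
\[
f(x)=\sum_{n\ge0}\E g(x+X_n).
\]
By the renewal theorem on the line \cite[XI.9]{Fel}, $f$ stays between positive
constants as $x\to\infty$. In the non-lattice case it converges, and Karamata's
Tauberian theorem \cite[XIII.5]{Fel} shows that $x^{-s}\PP(0<Z\le x)$ has a
positive finite limit as $x\to0$. In general we get $\PP(0<Z\le x)\le Cx^s$ as
before. Then
\[
\cL(t)=\int_0^\infty e^{-y}\,\PP(0<Z\le y/t)\,dy
\le\PP(0<Z\le M/t)+Ct^{-s}\int_M^\infty y^se^{-y}dy ,
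\]
and a large fixed $M$ gives the matching lower bound. \qed

\section{A moment bound for one cascade}\label{A2}
The following variant of \cite[Lemma 2]{BGHM} allows every $s>1$.

\begin{lem}\label{L2}
Let $s>1$ and $p,sp\in J$. Put $Y_j=\phi(p)^{-j}\cS^{(0)}(j,p)$ and
$R(s)=\phi(sp)/\phi(p)^s$. Then $\E[Y_j^s]\le C(j+1)^s\max(1,R(s))^j$.
\end{lem}

\begin{proof}
We have $Y_{j+1}=X+X'$ with $X,X'$ i.i.d. Here $\E X=\E[Z^p]/2$ and
$2\E[X^s]=R(s)\E[Y_j^s]=:y^s$. For $a,b\ge0$,
$(a+b)^s\le a^s+b^s+C(a^{s-1}b+ab^{s-1})$. With Jensen's inequality this gives
$\E[Y_{j+1}^s]\le y^s+C'y^{s-1}\le(y+C')^s$. In other words,
\[
\|Y_{j+1}\|_{L^s}\le R(s)^{1/s}\|Y_j\|_{L^s}+C' .
\]
Since $Y_0=Z^p\in L^s$ by Lemma~\ref{L1}, iteration completes the proof.
\end{proof}

\end{document}
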